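\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\begin{document}

\title{Mondrian partitions with square-root defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Mondrian partition} of the $n\times n$ square is a partition into two or more pairwise non-congruent rectangles with integer sides, and its \emph{defect} is the difference between the largest and the smallest of their areas. The Mondrian art problem asks for the least possible defect $d(n)$; on the basis of extensive computations, Pegg proposed that $d(n)\le\lceil n/\log n\rceil+3$. We prove that $d(n)\le n^{1/2+o(1)}$, which confirms this conjecture for all sufficiently large $n$. Our partitions use only guillotine cuts, and we show that for such partitions the exponent $1/2$ is best-possible.
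\end{abstract}

\maketitle

\section{Introduction}

The study of dissections of a square into rectangles, no two of which are alike, goes back at least to the work of Brooks, Smith, Stone and Tutte~\cite{BSST} on squared squares. In 1971, Descartes~\cite{Descartes} described a dissection of a square into seven non-congruent rectangles which all have the same area. The side lengths in this dissection are irrational, and the \emph{Mondrian art problem} asks how nearly equal the areas can be made when all the side lengths have to be integers.

Much of the literature on this problem concerns exact equality of the areas; see the papers of O'Kuhn~\cite{OKuhn}, of Dalf\'o, Fiol and L\'opez~\cite{DFL}, and of Garc\'ia-Col\'in, Leemans, M\"u{\ss}ig and Rold\'an~\cite{GLMR}, for example. A different question is how well one can do for \emph{every} square. Here the evidence has been numerical: Pegg~\cite{Pegg} has collected optimal dissections of small squares, together with the best known dissections for side lengths up to $900$, and has conjectured a general upper bound. This second question is our subject.

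\section{Our results}

A \emph{tile} is an axis-parallel rectangle whose corners have integer coordinates. A \emph{Mondrian partition} of the square $[0,n]^2$ is a dissection of it into at least two tiles, no two of which are congruent; in particular, an $a\times b$ tile and a $b\times a$ tile may not both be used. The \emph{defect} of the partition is the largest area of a tile minus the smallest area of a tile. For $n\ge3$, let $d(n)$ denote the minimum defect of a Mondrian partition of $[0,n]^2$. We write $\tau(m)$ for the number of divisors of $m$, and we shall make repeated use of the standard bound $\tau(m)=m^{o(1)}$.

A single cut close to the middle of the square shows that $d(n)\le 2n$, and we are not aware of any earlier proof that $d(n)=o(n)$. Pegg's conjecture~\cite{Pegg, PeggPost} is the following.

\begin{conjecture}\label{conj:pegg}
For all $n\ge3$, we have $d(n)\le\lceil n/\log n\rceil+3$.
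\end{conjecture}

Our main result shows that much more is true once $n$ is large.

\begin{theorem}\label{thm:upper}
As $n\to\infty$, we have $d(n)\le n^{1/2+o(1)}$. In particular, Conjecture~\ref{conj:pegg} holds for all sufficiently large $n$.
\end{theorem}

It may help to say where the exponent comes from. The tiles of area $m$ correspond to the occurrences of $m$ in the $n\times n$ multiplication table, so a partition with defect $D$ has at most $(D+1)n^{o(1)}$ tiles. On the other hand, if we start with a dissection into $k$ real rectangles of equal area and round all the coordinates, then we should expect to change each area by about the length of the longer side, which is at least $n/\sqrt k$. Such an approach cannot be expected to get below $n^{2/3}$. We shall instead use about $\sqrt n$ long, thin tiles, and arrange for all their heights to be integers \emph{exactly}. Only the widths then have to be rounded, and the cost of this is governed by the shorter side.

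A partition is a \emph{guillotine partition} if it can be obtained by repeatedly cutting one of the current rectangles into two rectangles. Let $g(n)$ denote the minimum defect of a guillotine Mondrian partition of $[0,n]^2$, so that $d(n)\le g(n)$. For these partitions, we can determine the exponent.

\begin{theorem}\label{thm:guillotine}
There is an absolute constant $c>0$ such that
\[
c\sqrt{\frac{n}{\log n}}\le g(n)\le n^{1/2+o(1)}.
\]
\end{theorem}

Theorem~\ref{thm:upper} is of course a consequence of Theorem~\ref{thm:guillotine}. Both results remain true, with the same proofs, in the variant of the problem in which a tile may be reused in the other orientation~\cite{Pegg}.

We prove the lower bound in Section~\ref{s:lower}; it holds for a somewhat larger class of partitions. The construction occupies Section~\ref{s:upper}. It is elementary apart from one appeal to the theorem of Matom\"aki and Radziwi{\l}{\l}~\cite{MR} on multiplicative functions in short intervals. Section~\ref{s:conc} describes what we have not been able to prove.

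\section{Lower bounds}\label{s:lower}

The last cut made in a guillotine partition produces two tiles with a whole side in common. The lower bound in Theorem~\ref{thm:guillotine} therefore follows from the next statement.

\begin{theorem}\label{thm:side}
If two tiles of a Mondrian partition of $[0,n]^2$ have a whole side in common, then the defect of the partition is $\Omega(\sqrt{n/\log n})$.
\end{theorem}

We shall need a special case of a theorem of Shiu~\cite{Shiu}: for each fixed $\alpha>0$, we have
\begin{equation}\label{eq:shiu}
\sum_{x-z<m\le x}\tau(m)=O(z\log x)
\end{equation}
uniformly for $x^\alpha<z\le x$. Counting the available tiles by means of the divisor function is a familiar device in this problem; see~\cite{OKuhn}.

\begin{proof}[Proof of Theorem~\ref{thm:side}]
Suppose that the partition has $k$ tiles and defect $D$, and let $b\le n^2$ be the largest area of a tile. Let the common side have length $H$, and let the other sides of the two tiles have lengths $w\le w'$. The tiles are not congruent, so $w<w'$ and
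\[
D\ge H(w'-w)\ge H\ge1.
\]
In particular, we may assume that $n$ is large. Since $w\le n-1$, we have $b\le Hw+D\le Dn$, whence $k\ge n^2/b\ge n/D$. All the areas lie in $[b-D,b]$, and at most $\tau(m)$ tiles have area $m$, so
\begin{equation}\label{eq:count}
\frac nD\le k\le\sum_{b-D\le m\le b}\tau(m).
\end{equation}
The divisor bound now shows that $D\ge n^{1/3}$. Thus $b^{1/7}<D+1\le b$, and by~\eqref{eq:shiu}, the right-hand side of~\eqref{eq:count} is $O(D\log n)$. The result follows.
\end{proof}

\section{Upper bounds}\label{s:upper}

Call a natural number \emph{$y$-powersmooth} if every prime power dividing it is at most $y$. Note that every divisor of a $y$-powersmooth number is $y$-powersmooth.

The construction has three steps. We first cut the square into a bounded number of horizontal bands with powersmooth heights. We then cut each band into \emph{shelves}, whose heights are integers that are rarely repeated; this is the heart of the proof. Finally, we round the widths of the shelves and cut each shelf into a few tiles.

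\subsection{Cutting the square into bands}

If a band of height $H$ is to contain $j$ tiles, then these tiles have average area $nH/j$. We therefore need the ratio $H/j$ to be very nearly the same for all the bands.

\begin{lemma}\label{lem:bands}
For every $0<\delta<1$, there is a constant $C$ such that the following holds for all sufficiently large $n$. There exist a real number $\lambda\in[\sqrt n/2,\sqrt n]$ and pairs of natural numbers $(H_1,j_1),\dots,(H_s,j_s)$, where $s\le C$ and $H_1+\dots+H_s=n$, such that each $H_i$ is $n^\delta$-powersmooth and
\[
\sqrt n/C\le j_i\le\sqrt n,\qquad |H_i-\lambda j_i|\le C.
\]
\end{lemma}

We shall use the following form of the theorem of Matom\"aki and Radziwi{\l}{\l}~\cite[Theorem~1]{MR}. Its application to smooth numbers in almost all short intervals is also due to them.

\begin{theorem}\label{thm:MR}
For every $\eta>0$, there is an $\ell_0$ such that the following holds for each integer $\ell\ge\ell_0$ and all $X\ge X_0(\eta,\ell)$. If $f:\N\to[-1,1]$ is multiplicative, then
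\[
\Bigl|\frac1\ell\sum_{v<m\le v+\ell}f(m)-\frac1X\sum_{X<m\le2X}f(m)\Bigr|\le\eta
\]
for all but at most $\eta X$ integers $v\in[X,2X]$.
\end{theorem}

Call a set of integers \emph{primitive} if it has at least two elements and the differences between its elements have greatest common divisor $1$. Given $\delta$, $n$ and a natural number $h$, write $E(x)$ for the set of $n^\delta$-powersmooth integers in $[x-h,x+h]$. We say that an integer $x$ is \emph{good} if $E(x)$ is primitive, $\min E(x)\le x-1$ and $\max E(x)\ge x+2$.

\begin{lemma}\label{lem:good}
For all $0<\delta<1$ and $\eta>0$, there is an integer $h\ge2$ with the following property. If $c>0$ is fixed, $n$ is sufficiently large and $X=cn$, then all but at most $\eta X$ of the integers in $[X,2X]$ are good.
\end{lemma}

\begin{proof}
Put $y=n^\delta$. Let $f$ be the indicator function of the $y$-powersmooth numbers, and for a prime $p$, let $f_p$ be the indicator function of the $y$-powersmooth numbers not divisible by $p$. These functions are multiplicative.

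By Dickman's theorem (see~\cite[Chapter~III.5]{Tenenbaum}), there is a constant $\kappa=\kappa(\delta)\in(0,1]$ such that, whenever $x/n$ lies between two positive constants, the number of integers up to $x$ with no prime factor exceeding $y$ is $(\kappa+o(1))x$. Only $o(x)$ integers up to $x$ are divisible by a prime power $q^a>y$ with $a\ge2$. Hence the mean value of $f$ on $(X,2X]$ is $\kappa+o(1)$, and for each fixed $p$, the mean value of $f_p$ is $(1-1/p)\kappa+o(1)$.

Let $Q=\lceil4/\kappa\rceil$ and $\eta'=\min\{\kappa/(10Q),\eta/(4Q)\}$. Choose an integer $\ell\ge\max\{Q,\ell_0(\eta')\}$, and set $h=\ell+1$. Apply Theorem~\ref{thm:MR}, with $\eta'$ in place of $\eta$, to $f$ and to $f_p$ for each prime $p\le Q$. At most $Q\eta'X$ integers $v\in[X,2X]$ are exceptional for one of these functions.

Suppose that $v$ is not exceptional, and let $E$ be the set of $y$-powersmooth numbers in $(v,v+\ell]$. We claim that $E$ is primitive. We have $|E|\ge(\kappa-2\eta')\ell\ge\kappa\ell/2\ge2$, so two elements of $E$ differ by at most $4/\kappa\le Q$. Thus, if $E$ is not primitive, then all its elements are congruent modulo some prime $p\le Q$. However, the number of elements of $E$ not divisible by $p$ is within $2\eta'\ell$ of $(1-1/p)\kappa\ell$. Since $4\eta'<\kappa/p$, this number lies strictly between $0$ and $|E|$, which is a contradiction.

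It follows that $x$ is good provided that $x-h$ and $x+1$ both lie in $[X,2X]$ and are not exceptional. This excludes at most $2Q\eta'X+h+2\le\eta X$ values of $x$.
\end{proof}

We also need a simple fact about sumsets, in the spirit of a theorem of Nathanson~\cite{Nathanson}.

\begin{lemma}\label{lem:sumset}
Let $E$ be a finite primitive set with least element $a$ and greatest element $b$, and let $l=b-a$. Then for every $m\in\N$, each integer $T$ with $ma+l^2\le T\le mb-l^2$ is a sum of exactly $m$ elements of $E$, with repetitions allowed.
\end{lemma}

\begin{proof}
By translating, we may assume that $a=0$ and $b=l$. Since $E$ generates the integers modulo $l$, some sum $\sigma$ of at most $l-1$ elements of $E$ is congruent to $T$ modulo $l$. As $0\le\sigma\le l^2$, we have $T=\sigma+vl$ with $0\le v\le m-l$. This writes $T$ as a sum of fewer than $m$ elements of $E$, and we may pad the sum with zeros.
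\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bands}]
Let $h$ be given by Lemma~\ref{lem:good} with $\eta=10^{-5}$, and put $S=20h^2$ and $J=\lfloor\sqrt n/S\rfloor$. Consider all the pairs of integers $(j,k)$ with $J<j\le2J$ and $\sqrt n<k\le2\sqrt n$. Call such a pair \emph{bad} if $\lfloor jn/k\rfloor$ is not good. We begin by showing that few pairs are bad.

The numbers $\lfloor jn/k\rfloor$ lie in $[n/(4S),2n/S]$. By three applications of Lemma~\ref{lem:good}, at most $2\eta n/S$ integers in this interval are not good. Distinct fractions with denominators at most $2\sqrt n$ differ by at least $1/(4n)$, so each value of $\lfloor jn/k\rfloor$ arises from at most five different fractions $j/k$, and hence from at most $1000$ pairs with $\gcd(j,k)\le200$. The number of pairs with $\gcd(j,k)>200$ is at most
\[
\sum_{e>200}\frac{2J}{e}\cdot\frac{2\sqrt n}{e}\le\frac{J\sqrt n}{50}.
\]
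So the number of bad pairs is at most $2000\eta n/S+J\sqrt n/50\le J\sqrt n/20$. We may therefore fix a value of $k$ for which at most $J/10$ pairs $(j,k)$ are bad. Set $\lambda=n/k$, and call an integer $j\in(J,2J]$ \emph{usable} if $(j,k)$ is not bad.

Next, we write $k$ as a sum of usable numbers. Pick any usable $j_0$, and let $m$ be the least integer such that $R=k-mj_0$ is at most $7J$. Then $5J<R\le7J$ and $S/2-4\le m\le3S$. If $R'$ is either of $\lfloor R/2\rfloor$ and $\lceil R/2\rceil$, then there are at least $J/2-2$ integers $j$ for which both $j$ and $R'-j$ lie in $(J,2J]$, and for all but at most $J/5$ of them, both $j$ and $R'-j$ are usable. Consequently,
\[
k=j_1+j_2+j_3+j_4+mj_0
\]
for some usable $j_1,j_2,j_3,j_4$.

It remains to choose the heights. For $1\le i\le4$, let $H_i$ be any element of $E(\lfloor\lambda j_i\rfloor)$, and let $T=n-H_1-H_2-H_3-H_4$. Since $\lambda k=n$, we have $|T-m\lambda j_0|\le4(h+1)$. The set $E=E(\lfloor\lambda j_0\rfloor)$ is primitive, and its least and greatest elements $a$ and $b$ satisfy $a\le\lambda j_0-1$, $b\ge\lambda j_0+1$ and $b-a\le2h$. Thus both $T-ma$ and $mb-T$ are at least
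\[
m-4(h+1)\ge10h^2-4h-8\ge4h^2.
\]
By Lemma~\ref{lem:sumset}, we can write $T=H_5+\dots+H_{m+4}$ with all the summands in $E$. Put $j_i=j_0$ for $5\le i\le m+4$. Then $|H_i-\lambda j_i|\le h+1$ for every $i$, and the lemma holds with $s=m+4$ and $C=3S+4$.
\end{proof}

\subsection{Cutting a band into shelves}

A \emph{block} is a pair $(H,j)$ of natural numbers; we call $H$ its \emph{height}, $j$ its \emph{weight} and $H/j$ its \emph{slope}. Given a real number $A>0$, we think of the block as a rectangle of height $H$ and width $jA/H$, which has room for exactly $j$ tiles of area $A$. If $j=j_1+\dots+j_m$ is a sum of natural numbers, then we allow the following two operations.
\begin{enumerate}
\item A \emph{vertical cut} replaces $(H,j)$ by $(H,j_1),\dots,(H,j_m)$.
\item If the slope $\rho=H/j$ is an integer, then a \emph{horizontal cut} replaces $(H,j)$ by $(\rho j_1,j_1),\dots,(\rho j_m,j_m)$.
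\end{enumerate}
Whatever the value of $A$, these operations describe guillotine cuts of the corresponding rectangles: in the first case the widths add up, and in the second case the widths are all equal and the heights add up.

Horizontal cuts preserve the slope, while vertical cuts can change its prime factors. For instance, the block $(30,5)$ has slope $6$, and it can be cut into $(30,3)$ and $(30,2)$, which have slopes $10$ and $15$. We shall exchange the factors of the slope for new ones, one small factor at a time, making different choices in different parts of the band. The outcome is the following structural result.

\begin{theorem}\label{thm:shelves}
Let $r\ge20$ be an integer, let $\eps=1/r$, and let $n$ be sufficiently large in terms of $r$. Suppose that $H\le n$ is $n^{\eps^2}$-powersmooth, that $j\ge n^{1/3}$, and that $\sqrt n/3\le H/j\le2\sqrt n$. Then the block $(H,j)$ can be cut into blocks, called shelves, in such a way that
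\begin{enumerate}
\item\label{c:weight} every shelf has weight at least $2$ and at most $n^{3\eps}$,
\item\label{c:height} every shelf has height at most $n^{1/2+4\eps}$, and
\item\label{c:mult} no more than $n^{2\eps}$ shelves have any given height.
\end{enumerate}
\end{theorem}

All our vertical cuts will come from the next lemma. It is just the partial fraction expansion of $p/z$; treating the prime powers in a denominator separately is standard in work on Egyptian fractions, such as that of Martin~\cite{Martin} and Croot~\cite{Croot}.

\begin{lemma}\label{lem:fractions}
Let $y\ge1$, and let $z$ be a $y$-powersmooth number with at most $t$ distinct prime factors. Then every integer $p\ge tz$ is a sum of at most $ty+p/z$ divisors of $z$, with repetitions allowed, each of which is at least $z/y$.
\end{lemma}

\begin{proof}
Write $z=q_1\cdots q_w$ as a product of pairwise coprime prime powers, where $w\le t$. For each $i$, choose $0\le c_i<q_i$ such that $c_iz/q_i\equiv p\pmod{q_i}$. Then $p-\sum_ic_iz/q_i$ is divisible by $z$ and is at least $p-wz\ge0$, so it equals $c_0z$ for some integer $0\le c_0\le p/z$. Thus $p$ is the sum of $c_0$ copies of $z$ and $c_i$ copies of $z/q_i$ for each $1\le i\le w$.
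\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shelves}]
Put
\[
y=n^{\eps^2},\qquad Z=n^\eps,\qquad t=\lceil\log_2n\rceil,
\]
and note that $y^r=Z$. Every divisor of $H$ is $y$-powersmooth and has at most $t$ prime factors.

Our first aim is to make the slope an integer. Multiplying together the prime factors of $H$ one at a time, we find a divisor $z_0$ of $H$ with $j/(ty)<z_0\le j/t$. By Lemma~\ref{lem:fractions}, we can write $j$ as a sum of at most $2ty$ divisors of $z_0$, each of which is at least $j/(ty^2)\ge2$. Make the corresponding vertical cut, and call the resulting blocks \emph{columns}. If $(H,j_0)$ is a column, then its slope $\rho_0=H/j_0$ is a divisor of $H$, and since $j_0\le j\le3\sqrt n$, we have
\begin{equation}\label{eq:column}
\sqrt n/3\le\rho_0\le2ty^2\sqrt n\qquad\text{and}\qquad j_0\le9\rho_0.
\end{equation}

Fix a column. We can write $\rho_0=z_1z_2\cdots z_r$ with $1\le z_i\le Z$ for each $i$. Indeed, if we gather the prime factors of $\rho_0$ greedily into groups with product at most $Z$, then every group but the last has product greater than $Z/y$. As $(Z/y)^r=n^{1-\eps}>\rho_0$, there are at most $r$ groups, and we take any remaining $z_i$ to be $1$. Let $P_i$ be the set of integers $p$ with $tz_i<p\le2tz_i$, and let $\sigma_i$ be the sum of the elements of $P_i$, so that
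\[
t^2z_i^2\le\sigma_i\le2t^2z_i^2.
\]

We cut up the column in $r$ stages. At the start of stage $i$, we have some shelves, which are not touched again, and some \emph{live} blocks. Every live block has weight at least $2$, and its slope is an integer divisible by $z_iz_{i+1}\cdots z_r$. At the start of stage $1$, the column itself is the only live block.

In stage $i$, we treat each live block $(\rho w,w)$ as follows. Let $u\ge0$ be the largest even integer such that $u\sigma_i\le w-2$. By a horizontal cut, split the block into one block of weight $w-u\sigma_i$, which we declare to be a shelf, and, if $u>0$, one block $(\rho pu,pu)$ for each $p\in P_i$. For each such $p$, use Lemma~\ref{lem:fractions} to write $p$ as a sum of at most $ty+2t\le3ty$ divisors of $z_i$, each at least $z_i/y$. By a vertical cut, split $(\rho pu,pu)$ into blocks $(\rho pu,eu)$, one for each term $e$ of this sum. These are the live blocks for the next stage. The slope of $(\rho pu,eu)$ is
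\begin{equation}\label{eq:slope}
\frac{\rho p}{e}=\frac{\rho}{z_i}\cdot p\cdot\frac{z_i}{e},
\end{equation}
which is an integer divisible by $z_{i+1}\cdots z_r$ and is at most $2ty\rho$. Its weight satisfies
\begin{equation}\label{eq:weight}
2\le eu\le\frac{z_iw}{\sigma_i}\le\frac{w}{z_i}.
\end{equation}
After stage $r$, we declare all the live blocks to be shelves.

We claim that the shelves obtained from all the columns are as required. A shelf split off by a horizontal cut in stage $i$ has weight between $2$ and $2\sigma_i+1\le5t^2Z^2$. By~\eqref{eq:weight} and~\eqref{eq:column}, a block that is still live after stage $r$ has weight between $2$ and $j_0/\rho_0\le9$. Since $5t^2Z^2\le n^{3\eps}$, condition~(\ref{c:weight}) holds.

Each stage multiplies the slope by at most $2ty$. The height of a shelf is its slope times its weight, so it is at most
\[
2ty^2\sqrt n\cdot(2ty)^r\cdot5t^2Z^2=n^{1/2+3\eps+2\eps^2+o(1)}.
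\]
This gives condition~(\ref{c:height}).

Finally, we check condition~(\ref{c:mult}). A shelf is determined by its column, the number $i\in\{0,1,\dots,r\}$ of stages in which it descended from a live block to a new live block, the numbers $p_1,\dots,p_i$ used in these stages, and the term $e_l$ that was chosen from the sum for $p_l$ for each $l\le i$. By~\eqref{eq:slope}, its slope is
\[
z_{i+1}\cdots z_r\prod_{l=1}^{i}\Bigl(p_l\cdot\frac{z_l}{e_l}\Bigr).
\]
In particular, every $p_l$ divides the height of the shelf. Therefore, the number of shelves of a given height $H'\le n$ is at most
\[
2ty\cdot(r+1)\cdot\bigl(3ty\,\tau(H')\bigr)^r\le n^{\eps+\eps^2+o(1)},
\]
which is less than $n^{2\eps}$ when $n$ is large.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:upper} and~\ref{thm:guillotine}}

To turn shelves into non-congruent tiles, we use one last observation.

\begin{lemma}\label{lem:split}
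Let $W$ and $w\ge2$ be integers, and let $F$ be a set of at most $M$ integers, where $M\in\N$. Then $W$ is a sum of $w$ distinct integers, none of which lies in $F$, and each of which is within $w^3(M+1)$ of $W/w$.
\end{lemma}

\begin{proof}
Let $b=\lfloor W/w\rfloor$. For an integer $x$ with $1\le x\le w(M+1)$, consider the numbers
\[
b+x,\quad b+2x,\quad\dots,\quad b+(w-1)x,\quad W-(w-1)b-\binom w2x.
\]
Their sum is $W$, and each is within $w^3(M+1)$ of $W/w$. Each of them is a non-constant linear function of $x$, so at most $wM$ values of $x$ put one of them in $F$. The first $w-1$ are distinct, and at most $w-1$ values of $x$ make the last equal to one of the others. Hence some value of $x$ works.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:guillotine}]
In view of Theorem~\ref{thm:side}, it suffices to show that if $r\ge20$ is a fixed integer and $\eps=1/r$, then $g(n)\le n^{1/2+20\eps}$ for all sufficiently large $n$.

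Apply Lemma~\ref{lem:bands} with $\delta=\eps^2$, and cut the square into horizontal bands of heights $H_1,\dots,H_s$. Set $A_i=nH_i/j_i$. We have
\begin{equation}\label{eq:areas}
|A_i-\lambda n|\le Cn/j_i\le C^2\sqrt n.
\end{equation}
In particular, $\sqrt n/3\le H_i/j_i\le2\sqrt n$ and $A_i\ge n^{3/2}/3$. The $i$th band is the rectangle that corresponds to the block $(H_i,j_i)$ when $A=A_i$, and we cut it into shelves using Theorem~\ref{thm:shelves}. This gives a guillotine partition of the square in which all the horizontal cuts are at integer heights, and in which a shelf of height $H$ and weight $w$ in the $i$th band has width $wA_i/H$.

Now move every vertical cut from its position $x$ to $\lfloor x\rfloor$. Each shelf had width greater than $1$, so we still have a guillotine partition. All its coordinates are integers, and the new width $W$ of a shelf satisfies $|W-wA_i/H|<1$.

Go through the shelves in any order. When we reach a shelf of height $H$, weight $w$ and width $W$, let $F$ be the set of widths of the tiles of height $H$ that have already been made. Use Lemma~\ref{lem:split} to write $W$ as a sum of $w$ distinct integers outside $F$, and cut the shelf vertically into tiles with these widths. By conditions~(\ref{c:weight}) and~(\ref{c:mult}), we always have $w\le n^{3\eps}$ and $|F|\le Cn^{5\eps}$. So each of the chosen widths $v$ satisfies
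\begin{equation}\label{eq:width}
|v-A_i/H|\le n^{9\eps}(Cn^{5\eps}+2)+1\le n^{15\eps}.
\end{equation}
By condition~(\ref{c:height}), and since $\eps\le1/20$, it follows that
\[
v\ge n^{1-4\eps}/3-n^{15\eps}>n^{1/2+4\eps}.
\]
Thus the chosen widths are positive, so these cuts can indeed be made. Moreover, the width of every tile exceeds the height of every tile. Two tiles can therefore be congruent only if they have the same height and the same width, and we have made sure that this never happens. We have constructed a guillotine Mondrian partition.

By~\eqref{eq:width} and condition~(\ref{c:height}), the area of each tile in the $i$th band is within $n^{1/2+19\eps}$ of $A_i$. Together with~\eqref{eq:areas}, this shows that the defect is at most
\[
2n^{1/2+19\eps}+2C^2\sqrt n\le n^{1/2+20\eps},
\]
as required.
\end{proof}

\section{Conclusion}\label{s:conc}

We have proved Conjecture~\ref{conj:pegg} only for sufficiently large $n$. The threshold that our argument provides is far beyond the reach of computation, so a different construction would be needed to verify the inequality for every $n$.

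Our lower bound applies only when two tiles share a whole side, and we have no lower bound for $d(n)$ itself that tends to infinity along any sequence. Squares whose side length has many divisors may well admit much better partitions than ours. We do not expect this when $n$ is prime.

\begin{conjecture}
As $p\to\infty$ through the primes, we have $d(p)=p^{1/2+o(1)}$.
\end{conjecture}

A proof of this conjecture would have to deal with partitions in which all the tiles are much fatter than ours. Indeed, if the defect is at most $n^{1/2-\gamma}$ for some fixed $\gamma>0$, then there are at most $n^{1/2-\gamma+o(1)}$ tiles, so every side of every tile has length at least $n^{1/2+\gamma-o(1)}$. Even the following question seems to require a new idea.

\begin{problem}
Is $d(n)$ unbounded?
\end{problem}

For guillotine partitions, what remains is the factor $n^{o(1)}$ in Theorem~\ref{thm:guillotine}. It comes from the smoothness parameter and from our use of the divisor bound, and the present construction does not appear to be capable of making it polylogarithmic.

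\begin{problem}
Is there a constant $K$ such that $g(n)=O(\sqrt n\,(\log n)^K)$?
\end{problem}

\end{document}
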